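\documentclass{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\alp}{\alpha}
\newcommand{\Sig}{\Sigma}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Hs}{\mathcal{H}_k^*}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\wt}[1]{\lVert #1\rVert}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{example}
 {\begin{trivlist}\item[\hskip\labelsep{\itshape Example.}]}{\end{trivlist}}

\begin{document}

\title{Deciding Regularity of the Iterated Hairpin Completion of a Word}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The hairpin completion is an operation on words which models a DNA strand that folds back and extends itself. In 2010 Kopecki showed that the iterated hairpin completion of a single word need not be context-free. He asked whether it can be context-free without being regular, and whether its regularity is decidable. So far, answers have been known only for special classes of words.

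We answer both questions for all words. The iterated hairpin completion of a word is either regular or not context-free, and one can decide in polynomial time which of the two holds. The dichotomy is specific to singletons: we give a language of two words whose iterated hairpin completion is context-free but not regular.
\end{abstract}

\section{Introduction}

A single strand of DNA can bind to itself. If it has the form $\gamma\alp\beta\ov\alp$, where the bar denotes the reversed Watson-Crick complement and $\alp$ is long enough, then its end $\ov\alp$ may attach to $\alp$. A polymerase can now use $\gamma$ as a template and produce $\gamma\alp\beta\ov\alp\,\ov\gamma$. Cheptea, Mart\'{\i}n-Vide, and Mitrana \cite{CMM} turned this reaction and its mirror image into an operation on formal languages, the \emph{hairpin completion}.

One application of the operation is well understood. It maps regular languages to linear context-free ones \cite{CMM}, and Diekert, Kopecki, and Mitrana \cite{DKM} showed how to decide in polynomial time whether the result is regular. Much less is known about the iterated operation, even if we start from one word. The languages obtained in this way were studied by Manea, Mitrana, and Yokomori \cite{MMY}. Kopecki \cite{Kop} proved that the iteration preserves regularity if the length of $\gamma$ is bounded, and that without a bound a single word can generate a non-context-free language. His paper ends with two questions, which he posed again in \cite{Kop13}.
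\begin{enumerate}
\item Can the iterated hairpin completion of a word be context-free and non-regular?
\item Is there an algorithm which tells whether it is regular, or whether it is context-free?
\end{enumerate}

The closest earlier work is due to Kari, Kopecki, and Seki \cite{KKS1,KKS2}. They settled both questions for \emph{non-crossing} words, in which every occurrence of $\alp$ precedes every occurrence of $\ov\alp$. For crossing words, Shikishima-Tsuji \cite{ST} characterized regularity when $\alp$ and $\ov\alp$ occur twice each. A non-crossing word occurs exactly once in each word that it generates, so one knows where every derivation starts. A crossing word can reproduce itself, and a word that is not derivable from one occurrence may well be derivable from another.

In Section~\ref{sec:main} we state our main result: for every word, the answer to the first question is no and the answer to the second is yes, with a polynomial time algorithm (Theorem~\ref{main}). As in \cite{Kop,KKS2}, we disprove context-freeness by forcing three repetitions to have the same length. The new tool is a pumping lemma (Lemma~\ref{cut}) which does so wherever the derivation starts. In Sections~\ref{sec:asym} and~\ref{sec:sym} we use it to show that context-freeness leaves only a few rigid families of crossing words, and we determine the languages they generate. In Section~\ref{sec:two} we show that two initial words suffice for a context-free, non-regular language.

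\section{Definitions and Notation}

We use standard facts on regular and context-free languages \cite{HU}. The alphabet $\Sig$ carries an involution $a\mapsto\ov a$, which may have fixed points. The \emph{complement} of a word is $\ov{a_1\cdots a_n}=\ov{a_n}\cdots\ov{a_1}$. A word equal to its complement is a \emph{palindrome}.

\subsection{The Hairpin Completion}

Fix $k\geq1$. For $|\alp|=k$ and non-empty $\gamma$, a \emph{right move} leads from $\gamma\alp\beta\ov\alp$ to $\gamma\alp\beta\ov\alp\,\ov\gamma$, and a \emph{left move} leads from $\alp\beta\ov\alp\,\ov\gamma$ to the same word. The words derivable from $z$ by zero or more moves are its \emph{descendants}. The \emph{iterated hairpin completion} $\Hs(L)$ consists of the descendants of the words in $L$. Note that $\Hs(\ov L)=\ov{\Hs(L)}$.

A word in $\alp\Sig^*\ov\alp$ with $|\alp|=k$ is \emph{framed} by $\alp$. The result of a move is always framed, and further moves do not change the frame.

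\subsection{Paths}

Fix $\alp\in\Sig^k$ and call $\alp$ and $\ov\alp$ the \emph{primers}. An \emph{edge} is a word of length greater than $k$ which begins and ends with a primer and contains no other occurrence of a primer. We view it as an edge from its first to its last primer in a graph with vertex set $\{\alp,\ov\alp\}$. The words which begin and end with a primer are then exactly the \emph{paths} of this graph. \emph{When paths are concatenated, their common primer is written only once.} Thus the \emph{weight} $\wt P=|P|-k$ is additive. A \emph{loop} is a path from $\alp$ to $\alp$. A \emph{return} is a non-empty loop that does not visit $\alp$ in between.

The moves of a word $z$ framed by $\alp$ are
\[
 z\to z\ov P\quad\text{if } z=PR,\qquad\qquad z\to Pz\quad\text{if }\ov z=PR,
\]
where $P$ is a non-empty loop and $\wt R\geq k$. We say that the move \emph{copies} $P$. A path from $\alp$ to $\ov\alp$ of weight less than $k$ is covered by its two primers and is therefore a palindrome. Hence
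\begin{equation}\label{heavy}
 \wt R\geq k\text{ whenever some subpath of $R$ from $\alp$ to $\ov\alp$ is not a palindrome.}
\end{equation}

Let $c$ be a return. A framed word $z$ is a \emph{$c$-word} if $z$ and $\ov z$ both begin with $c$ and $\wt z\geq\wt c+k$. A move that copies a loop beginning with $c$ produces a $c$-word, and all descendants of a $c$-word are $c$-words. Every $c$-word admits the \emph{plain} moves $z\to cz$ and $z\to z\ov c$. A move copying a power of $c$ is regarded as a sequence of plain moves. All other moves are \emph{essential}.

\begin{lemma}\label{head}
Suppose a move copies a loop beginning with $c^ad$, where $a\geq1$ and $d\neq c$ is a return. Then all descendants of the result, and their complements, have a prefix in $c^ac^*d$.
\end{lemma}
\begin{proof}
This holds for the result itself. By induction, each later move copies a power of $c$ or a loop with a prefix in $c^ac^*d$.
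\end{proof}

A framed word is \emph{crossing} if it has an edge from $\ov\alp$ to $\alp$; this is automatic if $\alp=\ov\alp$. Moves preserve being crossing and being non-crossing. A \emph{$c$-class} is a language $K=\Hs(S)$, where $S$ is a finite set of crossing $c$-words, called the \emph{seeds}. The language $\ov K$ is then a $c$-class, too.

\subsection{The First Move}

The initial word $w$ need not be framed. Let $w$ begin with $\alp$ and end with $\ov\delta$, where $|\delta|=k$ and $|w|\geq 2k$, and put
\[
 F=\{w\ov\gamma\mid w\in\gamma\delta\Sig^*\ov\delta\}.
\]
If $\delta=\alp$, then $w\in F$. Otherwise the left moves of $w$ lead to words framed by $\delta$. In both cases the words of $\Hs(w)$ which are framed by $\alp$ form the set $\Hs(F)$. Let $W$ be the longest path which is a proper prefix of $w$.

\begin{lemma}\label{first}
Let $V\in F$.
\begin{enumerate}
\item We have $V=Wj\ov G$ for an edge $j$ and a path $G$ which is a prefix of $W$.
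\item If $V'\in F$ is a proper prefix of $V$, then a right move leads from $V'$ to $V$.
\item Let $j'$ be the edge following $G$ in $Wj$. Let $G'$ be a prefix of $W$ which is followed in $Wj$ by $\ov j$ or by $j'$. If $G'$ is a prefix of $G$, or if $W=G'\,\ov jR$ with $\wt R\geq k$, then $Wj\ov{G'}\in F$.
\item If $w$ begins with a return other than $c$, then at most one word of $F$ has a $c$-word as a descendant. The complement of this word begins with $c$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $V=w\ov\gamma$ and let $j$ be the edge following $W$ in $V$. As a word, $Wj=w\ov\theta$ for some $\theta$. Write $V=Wj\ov G$ and let $G^\circ$ be $G$ without its last primer. Then $\gamma=G^\circ\theta$. So $G$ is a prefix of $\gamma\delta$, hence of $W$, which gives~1.

The word $\theta\delta$ is a proper prefix of $\ov j$. It contains only one primer and is therefore a prefix of $j'$ as well. In the situation of~3, the word $G'^\circ\theta\delta$ is thus a prefix of $w$, and it is followed by at least $k$ letters. This proves~3.

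For~2 let $V'=w\ov{\gamma'}$ and $\gamma=\eta\gamma'$. Since $\gamma'\delta$ begins with $\alp$, the word $\eta\alp$ is a prefix of $\gamma\delta$. So $V'\to V'\ov\eta=V$ is a move.

In~4 the first move from $V$ has to be a left move, and $\ov V=\gamma\ov w$ has to begin with $c$. The second occurrence of $\alp$ in $\ov V$ does not lie inside $\gamma\delta$, because $w$ does not begin with $c$. It is therefore the first occurrence in $\ov w$ that is not a prefix of $\ov w$. This determines $|\gamma|$.
\end{proof}

\section{The Iterated Hairpin Completion of Singletons}\label{sec:main}

\begin{theorem}\label{main}
For every $k\geq1$ and every word $w$, the language $\Hs(w)$ is either regular or not context-free. Which of the two holds can be decided in polynomial time.
\end{theorem}

The proof occupies this section and the next two. Assuming that $\Hs(w)$ is context-free, we derive explicit conditions on finitely many short words. We then show that these conditions alone imply regularity. The algorithm checks the conditions.

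\subsection{Reduction to Classes}\label{sec:reduction}

At most two frames $\alp$ occur in $\Hs(w)$. For each of them, the non-crossing words of $\Hs(w)$ form one part, and for each return $c$ the crossing $c$-words form another. Any two moves lead to a $c$-word for some $c$. Hence there are finitely many parts, they cover all but finitely many words, and the crossing parts are classes whose seeds are at most two moves away from $w$. Each part is the intersection of $\Hs(w)$ with a regular set. We can therefore treat the parts separately. Replacing $w$ by $\ov w$ if necessary, we assume that $w$ begins with $\alp$.

\begin{theorem}[Kari, Kopecki, and Seki \cite{KKS2}]\label{kks}
If $V$ is framed and non-crossing, then $\Hs(V)$ is regular or not context-free, and it is decidable which.
\end{theorem}

Their criterion consists of polynomially many tests $u\in\{v_1,\ldots,v_t\}^*$ on words of length $O(|V|)$, so it takes polynomial time.

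By Lemma~\ref{first}.2, the non-crossing part is the union of the languages $\Hs(V)$ for the prefix-minimal non-crossing $V=w\ov\gamma\in F$. The last $\alp$ of such a word lies inside $w$, since otherwise it would be preceded by an $\ov\alp$ in $\gamma\delta$. It remains the last $\alp$ in all descendants. Thus a finite automaton can locate the original $w$ in a descendant and read off $V$. It follows that the non-crossing part is context-free, or regular, if and only if each $\Hs(V)$ is. Theorem~\ref{kks} settles this part.

It remains to treat the class $K$ of crossing $c$-words in $\Hs(w)$. If $w$ begins with a return other than $c$, we use Lemma~\ref{first}.4 to replace $w$ by the framed word $\ov V$ and $K$ by $\ov K$. This is harmless, because for framed $w$ we will use only that $K$ is context-free. So we may assume that
\begin{equation}\label{normal}
 w\text{ begins with }c,\quad\text{or}\quad w\text{ contains $\alp$ only once.}
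\end{equation}

We call $c$ \emph{symmetric} if it is a factor of a power of $\ov c$. Comparing edges shows that this means $c=xy$ for palindromic edges $x$ from $\alp$ to $\ov\alp$ and $y$ from $\ov\alp$ to $\alp$. If $\alp=\ov\alp$, then $x$ is to be read as the empty path.

\subsection{A Pumping Lemma}

We use the following theorem of Ginsburg and Spanier \cite{GS}, see also \cite[Chapter~5]{Gin}. If $K$ is context-free and $u_i,v_i$ are words, then
\[
 \{(n_1,\ldots,n_h)\mid u_0v_1^{n_1}u_1\cdots v_h^{n_h}u_h\in K\}
\]
is a finite union of linear sets with \emph{stratified} periods. This means that every period has at most two non-zero coordinates, and that no two periods of one linear set have supports $\{i_1,i_3\}$ and $\{i_2,i_4\}$ with $i_1<i_2<i_3<i_4$. (The usual statement for $a_1^*\cdots a_h^*$ gives this one by a rational transduction.)

Let $K$ be a context-free $c$-class. Suppose that for all large $n$ we are given paths
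\[
 z_n=A\,\ov c^{\,n}A'\in K,\qquad Q_n=A\,\ov c^{\,n}A_1,\qquad B_n=A_0\,\ov c^{\,n}A_2 .
\]
Here $Q_n$ is a loop, $A_0$ is a suffix of $A$, $A_1$ is a prefix of $A'$, and $A_2$ is a prefix of $A_1$. We require that neither $A_0\ov c$ nor $\ov cA_2$ is a factor of a power of $\ov c$. A \emph{two-sided test word} is
\[
 \zeta=Q_{n_1}c^{\ell_1}\cdots Q_{n_5}c^{\ell_5}\;z_{n_6}\;
 \ov c^{\,\ell_6}\ov{Q_{n_7}}\cdots\ov c^{\,\ell_{10}}\ov{Q_{n_{11}}},
\]
and its suffix starting with $z_{n_6}$ is a \emph{one-sided test word}. The factors indexed by the $n_i$ are its \emph{sections}. The \emph{spacers} $\ell_i$ are fixed numbers exceeding the lengths of all seeds. All $n_i$ are at least $N$, where $N$ is large compared with everything fixed so far.

A \emph{run} is a maximal subpath which is a factor of a power of $c$ or of $\ov c$. It is \emph{large} if it contains $c^N$ or $\ov c^{\,N}$. A factor of $\zeta$ \emph{surrounds} a run if it contains the run and an edge on either side of it. Each section surrounds one large run, and there are no others. We choose the spacers so that the distances between consecutive large runs are pairwise different.

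A \emph{mark} is an occurrence of some $B_n$ with $n\geq N$. A move $\xi\to P\xi$ \emph{cuts} a mark if some mark of $P\xi$ lies neither in $P$ nor in $\xi$. In this case $\xi$ begins with a non-empty proper suffix of $B_n$. A move $\xi\to\xi\ov P$ cuts a mark if $\ov\xi\to P\ov\xi$ does.

\begin{lemma}\label{cut}
There is a two-sided test word in $K$ such that each of its derivations from a seed contains a move which cuts a mark and is applied to a word surrounding a large run. There is also a one-sided test word in $K$ for which this is true of all derivations whose seed meets the first section.
\end{lemma}
\begin{proof}
If all $n_i$ are equal, then $\zeta\in K$: starting from $z_n$, build first the right and then the left side. So one stratified linear set of exponents contains infinitely many points of the diagonal, and each coordinate is in the support of one of its periods. For any three coordinates, some period is non-zero on one of them and zero on another. Choosing large coefficients outside finitely many hyperplanes, we find $\zeta\in K$ in which no three $n_i$ are equal.

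Consider a derivation of $\zeta$, and let $\xi_0$ be its first word that surrounds a large run. Neither the preceding word nor the copied loop surrounds one. Hence $\xi_0$ surrounds only the run at their junction, and it meets at most three sections. So three sections $Q_{n_i}$ lie to its left, or three sections $\ov{Q_{n_i}}$ lie to its right.

Suppose that from $\xi_0$ on no move cuts a mark. Then the marks $B_{n_i}$ of these three sections lie inside copied loops. A copied loop contains at most one mark, since otherwise the distance between two consecutive large runs would occur twice in $\zeta$. Let $B_n$ be the mark in the first copied loop that contains one. After this move, $B_n$ is the first mark both of the current word and of its complement. This property persists: a later move copies a loop whose mark is $B_n$, or else it copies no mark and cuts none. Thus every copied mark is $B_n$, and three of the $n_i$ are equal, a contradiction.
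\end{proof}

From now on, \emph{the} test words are those provided by the lemma. A word surrounding a large run cannot be reached from a seed by plain moves alone. Hence Lemma~\ref{head} applies to the word at which the cut takes place.

\section{Asymmetric Returns}\label{sec:asym}

In this section $c$ is not symmetric, and $K$ is a non-empty context-free $c$-class. We will find that only one kind of language is possible.

\subsection{A Binary Coding}

\begin{lemma}\label{afterrun}
Let $z\in K$, let the loop $P$ be a prefix of $z\ov c$, and let $M\geq1$. Let $q$ be a prefix of $\ov P\,\ov c^{\,M}$ which ends at $\alp$ and is not a prefix of a power of $\ov c$. Then $\ov cq$ has a suffix $q'$ which begins with $c$ and is a prefix of some $\xi\in K\cup\ov K$. If $z\ov c$ has a prefix in $c^+d$ for a return $d\neq c$, then so has $\xi$.
\end{lemma}
\begin{proof}
Use the two-sided test word for $z_n=z\ov c^{\,n}\ov P\,\ov c^{\,M}$ and $Q_n=z\ov c^{\,n}q$. Let $B_n$ be the suffix of $Q_n$ that starts with the last occurrence of $c$ in $z\ov c^{\,n}$. Lemma~\ref{cut} gives $\xi\in K\cup\ov K$ beginning with a non-empty proper suffix $q'$ of $B_n$. This suffix is a loop, so it begins with $c$. That occurrence of $c$ ends inside $q$, hence $q'$ is a suffix of $\ov cq$. The last claim follows from Lemma~\ref{head}, as the test word begins with $z\ov c$.
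\end{proof}

The return $c$ visits $\ov\alp$. Otherwise take for $P$ the shortest loop prefix of $z$ that visits $\ov\alp$, and for $q$ the first edge of $\ov P$; then $\ov cq$ does not contain $c$. It follows that $z\ov c$ has a prefix $P=c^ad$ with a return $d\neq c$. Apply the lemma to this $P$, with $M$ larger than the lengths of all seeds and with $q$ the longest prefix of $\ov d\,\ov c^{\,M}$ that ends at $\alp$. We find that $c$ occurs in $\ov c\,\ov d\,\ov c$, that is, $\ov c$ occurs in $cdc$.

If $\alp=\ov\alp$, this says $d=\ov c$. Otherwise write $c=xYv$, where $x$ and $v$ are the first and last edges. If $d$ is a single edge, then $\ov c=vdx$. If $d=x'Y'v'$, then $\ov c=vx'$ or $\ov c=v'x$, and $Y$ is empty. This leaves three cases. In each of them we encode a word $Z\in0\{0,1\}^*1$ by a $c$-word $[Z]$.
\begin{enumerate}[({A}1)]
\item $\alp=\ov\alp$. Replace $0$ by $c$ and $1$ by $\ov c$.
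\item $\ov c=vdx$ or $\ov c=vx'$. Then $v=\ov v$, and $X=xY$ is not a palindrome. Replace $0$ by $X$ and $1$ by $\ov X$, and put $v$ between adjacent letters.
\item $\ov c=v'x$. Then $c=xv$ with $x=\ov x$ and $v'=\ov v\neq v$. In $q'$ the return $c$ is followed by $\ov{Y'}\,\ov{x'}\,\ov v$, and by the last claim of Lemma~\ref{afterrun} this path begins with $d$. So $d=x'\ov v$ and $x'$ is a palindrome. Replace $0$ by $v$ and $1$ by $\ov v$. Put $x'$ inside each factor $01$, and put $x$ between all other adjacent letters and at both ends.
\end{enumerate}
In all cases $q'$ contains $c$ only at its start and is a prefix of $[01^{M+1}]$.

The occurrences of $c$ and $\ov c$ in $[Z]$ correspond exactly to the letters $0$ and $1$. Hence every $c$-word which is a factor of $[Z]$ encodes a factor of $Z$. With $\ov0=1$, the right moves between encoded words are $Z\to Z\ov{Z'}$ for prefixes $Z'$ of $Z$, and the left moves are their mirror images. By \eqref{heavy}, every non-empty proper prefix can be copied. The whole of $Z$ can be copied exactly if we are in case (A3) and $\wt x\geq k$. We omit the brackets when no confusion can arise.

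\begin{lemma}\label{ray}
Case (A3) holds, $\wt x\geq k$, and $K$ contains words $01^b$ and $0^{b'}1$.
\end{lemma}
\begin{proof}
Let $\xi$ be a shortest word of $K\cup\ov K$ that begins with $q'$. It is too long to be a seed. If it results from a left move $\xi'\to P\xi'$, then $q'$ is a prefix of $P$, because $\xi'$ begins with $c$. Then the shorter word $\ov{\xi'}$ begins with $q'$, which is impossible. So $\xi$ results by a right move from a proper prefix of $q'$, and this prefix is a word $01^b$. The lemma is symmetric in $K$ and $\ov K$, so we assume $01^b\in K$.

Write $\langle m,n\rangle=01^m0^n1$. We claim that for both $\epsilon=0$ and $\epsilon=1$ there are arbitrarily large $n$ with $\langle n-\epsilon,n\rangle\in K$. This will suffice. Indeed, the last move to $\langle n,n\rangle$ copies a whole word, and the last move to $\langle n-1,n\rangle$ starts from $0^n1$.

For large $n_1,\ldots,n_5$ consider
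\[
 Z=0\,1^{n_1}\,0\,1^{n_2}\,0^{n_3}\,1^{n_4}\,0^{n_5}\,1 .
\]
If $n_3,n_5<n_1$, then right moves lead from $01^b$ to $Z$. Conversely, let $Z\in K$. Its seed is short and so lies in $0^+1^+$. The first essential move produces a word $0^i1^m0^n1^i$, and $i=1$ by Lemma~\ref{head}. Hence the derivation passes through one of the factors $\langle n_1,1\rangle$, $\langle n_2,n_3\rangle$, $\langle n_4,n_5\rangle$. We obtain two implications.
\begin{enumerate}[(a)]
\item If $\langle n_4,n_5\rangle\notin K$, then $n_5\leq\max\{n_1,n_2\}$.
\item If $\langle n_2,n_3\rangle\notin K$, then $n_3\leq n_1$ or $n_2\leq n_5$.
\end{enumerate}
For (a), the move which adds $0^{n_5}1$ copies a prefix beginning with $01^{n_5}$. For (b), suppose that the derivation passes through $\langle n_1,1\rangle$. The move which adds $0^{n_3}$ copies a prefix of $Z$ beginning with $0^i1^{n_3}$ or with $01^{n_5}0^{n_4}$. Only the first is possible, and it gives $n_3\leq n_1$. If the derivation passes through $\langle n_4,n_5\rangle$, the move which adds $1^{n_2}$ copies a prefix of $\ov Z$ beginning with $01^{n_2}$ or with $01^{n_1}01$. Again only the first is possible, and $n_2\leq n_5$.

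Assume that the claim fails for $\epsilon$. The exponents
\[
 (n+1,\ n-\epsilon,\ n,\ n-2-\epsilon,\ n-2)
\]
yield words of $K$ for all large $n$. Infinitely many of these points lie in one stratified linear set. By Dickson's lemma, a positive multiple of $(1,1,1,1,1)$ is a sum of its periods; let $\Pi$ be the set of periods in this sum. By adding the sum often enough, we get a point of the above form from which we can subtract up to eight copies of each period in $\Pi$. The result stays in the linear set and has large coordinates.

Choose $\pi\in\Pi$ with $\pi_1>0$. If $\pi_2=\pi_3=0$, subtracting $2\pi$ contradicts (b). Otherwise $\pi_4=\pi_5=0$. There is then $\pi'\in\Pi$ with $\pi'_2>0$ and $\pi'_4=\pi'_5=0$: take $\pi$ if $\pi_2>0$, and use stratification if $\pi_3>0$. Subtracting $4(\pi+\pi')$ contradicts (a).
\end{proof}

\subsection{The Context-Free Classes}

In case (A3) the coding depends on the edge $x'$, which is determined by $z$.

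\begin{proposition}\label{asym}
Let $c$ be asymmetric and let the class $K$ of crossing $c$-words in $\Hs(w)$ be non-empty. If $K$ is context-free, then $c=xv$ with $x=\ov x$ and $\wt x\geq k$, and every seed has the form $[Z]$ in a coding (A3) for which $[01]\in K$. If these conditions hold, then $K$ is regular.
\end{proposition}
\begin{proof}
Let $K$ be context-free and $z\in K$. We first show that $z$ is an encoded word, by applying Lemma~\ref{afterrun} to $z$ in $K$ and to $\ov z$ in $\ov K$. If $P$ ends with an edge from $\alp$ to $\alp$, and $q$ ends at the first $\alp$ of $\ov P$, then $\ov cq$ does not contain $c=xv$. So there is no such edge in $z$ or $\ov z$, and the vertices of $z$ alternate. If $P$ ends with an edge $f\neq v$, then $q=\ov f$ shows $f=\ov v$. Now let $P$ end with three edges $fx''f'$, and let $q$ be their complement. If $x''\neq x$, we get $f'=\ov v$, and by symmetry $f=v$. If $f=v$ and $f'=\ov v$, the last claim of the lemma gives $\ov{x''}=x'$. Thus $z=[Z]$.

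Next we show $[01]\in K$. By Lemma~\ref{ray}, some $V=Wj\ov G\in F$ has the descendant $[01^b]$, and $w$ is a factor of $[0^{b'}1]$. If $V$ has at most three edges, the next word of the derivation is $[01]$. Otherwise $W$ has at least two edges, so $w$ begins with $c$ by \eqref{normal}, and $V$ begins with $[01]$. Being a factor of $[0^{b'}1]$, the word $w$ is a prefix of $[01]$. Hence $[01]=Wj\ov{G'}$ for some $G'$. As $[01]$ is a palindrome, it begins with $G'\,\ov j$, and $G'$ is a prefix of $G$. Lemma~\ref{first}.3 gives $[01]\in F$.

Finally, if whole words can be copied, then $01$ generates all of $0\{0,1\}^*1$. To see this, undo plain moves until the word begins and ends with $01$. If it is not $01$, it begins with $01^m0$ and ends with $10^n1$. For $m\leq n$ its prefix $01^m$ can be added by a left move, and otherwise its suffix $0^n1$ can be added by a right move. So under the stated conditions $K$ is a finite union of languages $[0\{0,1\}^*1]$.
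\end{proof}

\begin{example}
Let $\alp=\mathtt a^k$ and $\mathtt b\neq\ov{\mathtt b}$, and use ordinary concatenation. If $\mathtt a\neq\ov{\mathtt a}$, the word $\alp\ov\alp\,\mathtt b\,\alp\ov\alp\,\ov{\mathtt b}\,\alp\ov\alp$ generates a regular language. If $\mathtt a=\ov{\mathtt a}$, the language generated by $\alp\,\mathtt b\,\alp\,\ov{\mathtt b}\,\alp$ is not context-free. Both words encode $01$.
\end{example}

\section{Symmetric Returns}\label{sec:sym}

Now let $c=xy$ be symmetric. The edges of $c$, and the paths made of them, are called \emph{pure}. A pure seed $c^nx$ generates the regular language $c^*c^nx$.

\subsection{Gap Words}

Let $e$ be a non-pure palindromic edge which has the same start and the same end as a pure edge $p$. If $e$ leads from $\ov\alp$ to $\alp\neq\ov\alp$, a non-pure edge standing directly between two edges $e$ is a \emph{bridge}. A \emph{gap word} for $e$ is a $c$-word that contains $e$ and whose other non-pure edges are bridges. Moves preserve this form.

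\begin{lemma}\label{gapform}
Every word of a context-free $c$-class $K$ is pure or a gap word.
\end{lemma}
\begin{proof}
Let $e$ be the first non-pure edge of $z\in K$. Let $P$ be a loop prefix of $z\ov c$ with last non-pure edge $f$. Use the two-sided test word for $z_n=z\ov c^{\,n}\ov P\,\ov c$. Here $B_n$ extends from the last non-pure edge of $z$ to the next non-pure edge $\ov f$, and $Q_n$ ends at the following $\alp$. Lemmas~\ref{cut} and~\ref{head} give $\ov f=e$.

Thus every non-pure edge of $z$ which ends at $\alp$, or is followed by a pure edge, equals $\ov e$. The same holds in $\ov z$, which is a factor of a descendant of $z$ beginning with $z$. So every non-pure edge of $z$ which starts at $\ov\alp$, or follows a pure edge, equals $e$. This finishes the case $\alp=\ov\alp$.

Let $\alp\neq\ov\alp$. An edge from $\alp$ to $\alp$ would be $\ov e$, so $e$ would lead from $\ov\alp$ to $\ov\alp$. The first such edge would then follow a pure edge and be equal to $e$, which is absurd. The same applies to $\ov z$, so the vertices alternate. If $e$ starts at $\alp$, all edges starting at $\ov\alp$ are pure, and all non-pure edges equal $e=\ov e$. If $e$ starts at $\ov\alp$, then $e=\ov e$, and every other non-pure edge has $e$ on both sides.
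\end{proof}

The \emph{gap} between two successive edges $e$ is the bridge between them if there is one, and otherwise the number of edges $p$ between them. We write a gap word as $(a;g;b)$, where $g=(g_1,\ldots,g_r)$ is its sequence of gaps, $r\geq0$. The \emph{exponents} $a,b\geq1$ count the edges $p$ before the first and after the last $e$. We also use this notation for paths from $\alp$ to $\ov\alp$ with $b=0$. The complement of $(a;g;b)$ is $(b;\ov g;a)$, where $\ov g=(\ov{g_r},\ldots,\ov{g_1})$ and numbers are their own complements. By $m^t$ we denote a sequence of $t$ gaps $m$.

A plain move increases an exponent. An essential right move amounts to some plain moves followed by
\begin{equation}\label{gapmove}
 (a;g;b)\to(a;g,b,\ov{g_i},\ldots,\ov{g_1};a),\qquad0\leq i\leq r .
\end{equation}
For $b\geq1$ and $i<r$ this move is permitted by \eqref{heavy}. For $b\geq 1$ and $i=r$ it is permitted if and only if $b\geq b_0$, where the constant $b_0\geq1$ depends on $c$ and $e$ only.

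A gap is \emph{$a$-short} if it is a bridge or a number less than $a$. For an $a$-short gap $s=\ov s$, let $\cT(a,s,t)$ be the regular set of gap words whose exponents are at least $a$, whose $a$-short gaps all equal $s$, and which avoid $s^{t+1}$. It is closed under moves. In such a word, a \emph{block} is a maximal group of edges $e$ joined by gaps $s$. Its \emph{size} is the number of these gaps, and it is \emph{full} if its size is $t$.

A word $z=(a;g;a)$ is \emph{left-tame} if it lies in some $\cT(a,s,t)$ and its first block is full. It is \emph{tame} if $z$ and $\ov z$ are both left-tame. In particular, $z$ is tame if it has no $a$-short gap, or if $g$ is a constant sequence of numbers.

\begin{lemma}\label{tame}
Let $z=(a;g;a)$ be left-tame with parameters $s$ and $t$.
\begin{enumerate}
\item The words derivable from $z$ by plain moves and right moves form a regular set.
\item If $z$ is tame, then $\Hs(z)$ is regular. If moreover $t<r$, it consists of all words of $\cT(a,s,t)$ whose gap sequence contains $g$.
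\end{enumerate}
\end{lemma}
\begin{proof}
The moves in~1 increase exponents and append arbitrary blocks after arbitrary gaps of at least $a$. The only restriction arises if $t=r$ and the first appended block is full; then the gap before it has to be at least $b_0$.

Let $z$ be tame and $t<r$. We use an argument from \cite{Kop,KKS1}. Given a word of $\cT(a,s,t)$ with an occurrence of $g$, undo plain moves until both exponents are $a$. If the result is not $z$, one of its two outermost blocks lies outside $g$ and is no larger than the other. This block can be added by a move, so we remove it and continue.

If $t=r$, the same argument derives all words of $\cT(a,s,t)$ with exactly one full block. Any other descendant has two successive full blocks whose separation is not just a single gap below $b_0$; this is seen from the move that first copies a full block. Conversely, suppose that a word of $\cT(a,s,t)$ has such a pair. Right moves lead from $z$ to the tame factor spanned by the pair, and the case $t<r$ applies to this factor.
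\end{proof}

\subsection{Obstructions}

Let $K$ be a context-free class of gap words, and let $z=(a;h;a)\in K$ fail to be left-tame. Then $h$ has a non-empty factor $\tau$ of $a$-short gaps such that $\ov\tau$ is not a prefix of $h$. Let $h'$ be a prefix of $h$ ending with $\tau$. We form the test words for
\[
 z_n=(a;h,n,\ov{h'};a),
\]
where $B_n$ is the path from $e$ to $e$ with gaps $(n,\ov\tau)$, and $Q_n$ is the shortest loop prefix containing it. The gaps that come from large runs and spacers divide the gap sequence of a test word into \emph{tiles}. The gap sequence of any seed occurring in it lies inside one tile. All tiles are factors of $h$ or of $\ov h$. In the one-sided test word the first tile is $h$, and the others are $\ov{h'}$, $\tau$, and $\ov h$.

\begin{lemma}\label{obstruction}
The one-sided test word cannot be derived from a seed by right moves alone. If $z$ is a seed, then one of the two test words is not a descendant of $z$.
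\end{lemma}
\begin{proof}
Let $\sigma(\xi)$ be the longest prefix of the gap sequence of $\xi$ that consists of $a$-short gaps. Suppose that $\xi$ has left exponent at least $a$ and begins with a non-empty proper suffix of $B_n$. This suffix cannot start in an $a$-short gap, so it starts in the gap $n$. Hence $\ov\tau$ is a prefix of $\sigma(\xi)$.

Consider a derivation by right moves. Its seed has left exponent $a$. By Lemmas~\ref{cut} and~\ref{head} it contains a word $\xi$, surrounding a large run, such that $\ov\tau$ is a prefix of $\sigma(\ov\xi)$. The last move \eqref{gapmove} before $\xi$ had $b\geq a$: if it was the first essential move, then $b$ is the large gap, and otherwise Lemma~\ref{head} applies. So $\sigma(\ov\xi)$ is a prefix of $h$, a contradiction.

Now let $z$ be a seed. If $\sigma(z)$ is shorter than $\sigma(\ov z)$, then $h\neq\ov h$ and $h\neq\tau$. So $z$ occurs in the one-sided test word only as a prefix, and the first statement applies. Otherwise, suppose that $z$ generates the two-sided test word $\zeta$. After the first essential move, $\sigma(\xi)$ and $\sigma(\ov\xi)$ are prefixes of one and the same sequence among $\sigma(z)$ and $\sigma(\ov z)$, and later moves preserve this. Since $\sigma(\zeta)=\sigma(z)$ is at least as long as $\sigma(\ov z)$, that sequence is $\sigma(z)$. Lemma~\ref{cut} again makes $\ov\tau$ a prefix of $h$.
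\end{proof}

\begin{lemma}\label{constant}
Let $0\leq m<a$, and let $K$ be a context-free class of gap words containing the results of all right moves from $(a;g;m)$. Suppose that every seed either has the form $(a;g,\ldots;b)$ or contains the gaps $(u,g)$ for some number $u>m$. Then $g=m^r$.
\end{lemma}
\begin{proof}
Otherwise $g$ begins with $m^t$ followed by a different gap. The move \eqref{gapmove} with $i=t$ is permitted by \eqref{heavy}, also for $m=0$. So $(a;h;a)\in K$ for $h=(g,m^{t+1})$. Take $\tau=m^{t+1}$ and $h'=h$.

The sequence $g$ occurs in $h$ only as a prefix, since a shifted occurrence would force $g=m^r$. It does not occur in $\tau$. In $\ov h=(m^{t+1},\ov g)$ it can occur only directly after a gap $m$. Hence a seed can occur in the one-sided test word only as a prefix. This contradicts Lemma~\ref{obstruction}.
\end{proof}

We can now classify the classes with one seed.

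\begin{proposition}\label{single}
Let $z=(a;g;b)$ be a gap word. The language $\Hs(z)$ is regular if $z$ is tame, if $r=0$, or if $z$ or $\ov z$ has the form $(m+1;m^r;m)$. In all other cases it is not context-free.
\end{proposition}
\begin{proof}
For $a=b$ use Lemma~\ref{tame}, and Lemma~\ref{obstruction} for $z$ and $\ov z$. By symmetry let $a>b$. If $\Hs(z)$ is context-free, Lemma~\ref{constant} gives $g=m^r$ for all $m$ with $b\leq m<a$. This is the stated condition.

Conversely, assume the condition and consider the first essential move of a derivation. If it is a right move, its result descends from $(a;g;a)$ or from one of finitely many words $(a;m^{r+1+i};a)\in\Hs(z)$. All these words are tame. If it is a left move, its result descends from a word $(b;m,g;b)\in\Hs(z)$, where $m$ ranges over all numbers above some threshold. These words have no $b$-short gaps, and by Lemma~\ref{tame}.2 their descendants together form a regular set.
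\end{proof}

\subsection{The Seeds of a Singleton}

For fixed $a$ and $g$ put
\[
 z(m,i)=(a;g,m,\ov{g_i},\ldots,\ov{g_1};a),\qquad0\leq i\leq r+1,
\]
where $g_{r+1}$ is read as $m$. We distinguish three types of classes.
\begin{enumerate}[I.]
\item There is one seed.
\item The seeds are words $z(m,i)$ of pairwise different lengths. Either $m$ is the same for all of them, or it is always a bridge.
\item For some $u\in\N$ the seeds are $(a;g;u+1)$ and some words $z(u,i)$, and the class contains the results of all right moves from $(a;g;u)$.
\end{enumerate}

\begin{lemma}\label{types}
Let $K$ be the class of $c$-words in $\Hs(w)$. Suppose that $\Hs(w)$ is context-free, or that $w$ is framed and $K$ is context-free. Then $K$ is a finite union of context-free classes of types I, II, and III.
\end{lemma}
\begin{proof}
By Lemma~\ref{gapform}, all words of $K$ are pure or gap words. If $w$ contains $\alp$ only once, a word of $F$ with a descendant in $K$ has the form $Wj\ov W$ with a single edge $W$. It or its complement begins with $c$, so it is pure, and we are done.

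By \eqref{normal} we now assume that $w$ begins with $c$. Only those $V\in F$ matter which admit a right move. For them $V\ov c\in K$, so $V$ is pure or of the form $(a;h;b)$ with $b\geq0$. If $w$ is framed, then $K$ is of type I, or of type III with $u=0$. If $W$ is pure, each $V$ has at most one non-pure edge. Then $K$ is generated by pure words, by gap words with $r=0$, and by words $(a;0;a)$. Each of these generates a regular language by Proposition~\ref{single}.

In the remaining case $W$ determines $e$, a left exponent $a$, and a gap sequence $g$. If $W$ ends where $e$ starts, let $u$ be the last gap of $We$. In the notation of Lemma~\ref{first}, each $V=Wj\ov G$ is of one of four kinds:
\begin{enumerate}[(i)]
\item $j$ is a bridge, and $V=z(j,i)$ for some $i$;
\item $j=j'=e$, and $V=z(u,i)$ for some $i$;
\item $j$ is pure;
\item $j=e$ and $j'=p$.
\end{enumerate}
Kind (i) excludes (ii) and (iv), as they need different end vertices of $W$. For kinds (iii) and (iv), Lemma~\ref{first}.3 lets us replace $G$ by the shortest prefix of $W$ with the same end vertex. Call the resulting words of $F$ respectively $V_1$ and $V_0$. By Lemma~\ref{first}.2 we can disregard the words that properly extend them.

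Suppose first that kind (iv) does not occur. If (iii) does not occur either, $K$ is of type II. Otherwise we look at the pure edge $j$.
\begin{itemize}
\item Let $j=p$. Then $V_1=(a;g;u+1)$ is a prefix of all words of kind (iii). If (ii) does not occur, $K$ is of type I. If it does, Lemma~\ref{first}.3 shows that $z(u,i)\in F$ whenever the move \eqref{gapmove} from $(a;g;u)$ is permitted. So $K$ is of type III.
\item Let $j=y\neq p$. Then $W=(a;g;u)$ for a number $u$, and each $V$ is a word $z(u,i)$ or has the prefix $V_1=(a;g;u+1)$. Again Lemma~\ref{first}.3 shows that $K$ is of type III.
\item Let $j=x\neq p$. Then $V_1=Wx=(a;g;b)$ is a prefix of all words of kind (iii). If $b\geq1$, kind (i) is impossible and $K$ is of type I. If $b=0$, Lemma~\ref{constant} gives $g=0^r$. So the words of $K$ without bridges form a class of type III, and those with bridges form a class of type II. Both are context-free.
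\end{itemize}

Finally suppose that kind (iv) occurs, so that $V_0=(a;g,u;0)\in F$. The word $\ov{V_0}$ begins with the symmetric return $d$ obtained from $c$ by replacing $p$ with $e$. By \eqref{heavy} it admits the right move copying $d$. By Lemma~\ref{first}.4, the complements of the $d$-words in $\Hs(w)$ form a context-free $d$-class generated by the right moves from $\ov{V_0}$. Lemma~\ref{gapform} for this class shows that $V_0$ has no bridges and that $p$ and $e$ exchange their roles. Lemma~\ref{constant} with $m=0$ then shows that no $e$ lies between two edges $p$. In the original notation, $V_0=(a;0^{r+1};0)$.

Now $V_0$ is a prefix of all words of kinds (ii) and (iv), and $V_1=(a;0^r;1)$ is a prefix of those of kind (iii). The words of $K$ containing $0^{r+1}$ form a class of type III, generated by the right moves from $V_0$. The others, if there are any, form $\Hs(V_1)$. Both parts are context-free.
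\end{proof}

Type I is settled by Proposition~\ref{single}. We turn to the other two.

\begin{proposition}\label{typeII}
A class of type II is regular if all its seeds are tame. Otherwise it is not context-free.
\end{proposition}
\begin{proof}
The first statement follows from Lemma~\ref{tame}. Suppose that the class is context-free and that $z=z(m,i)=(a;h;a)$ is its shortest seed which is not tame. By Lemma~\ref{obstruction}, applied to $z$ or $\ov z$, another seed $z'=z(m',i')$ has a descendant containing $h$, and the gap sequence of $z'$ is a factor of $h$ or $\ov h$. So $z'$ is shorter than $z$ and hence tame, say with parameters $s$ and $t$. It follows that $z\in\cT(a,s,t)$. If $m$ and $m'$ are bridges, both equal $s$. Thus $m=m'$ in any case, and $i'<i$.

If $(g,m)$ consists of gaps $s$ only, then $z$ is tame. Otherwise $g$ begins with $s^t$, and as $z$ is not tame we have $i<t$. The gap sequence of $z'$ is $(g,m,s^{i'})$ and ends with $s^t$. So $h=(g,m,s^i)$ contains $s^{t+1}$, a contradiction.
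\end{proof}

\begin{proposition}\label{typeIII}
A class $K$ of type III is regular or not context-free, and one can decide in polynomial time which.
\end{proposition}
\begin{proof}
If $r=0$, every seed generates a regular language by Proposition~\ref{single}. Let $r\geq1$.

\smallskip\noindent\emph{Case 1: $u<a$.}
If $K$ is context-free, Lemma~\ref{constant} gives $g=m^r$ for all $m$ with $u\leq m<a$. So $g=u^r$ and $a=u+1$. Under this condition all seeds are tame.

\smallskip\noindent\emph{Case 2: $u=a$ and $g=(s)$ with an $a$-short gap $s=\ov s$.}
We show that $K$ is regular. The seeds $z(a,1)$ and $z(a,2)$, if present, are tame. The rest of $K$ consists of the words derived from the tame word $U=(a;s;a)$ starting with a right move. By the proof of Lemma~\ref{tame}, these include all words of $\Hs(U)$ with at least two gaps $s$. They also include those in which the only $s$ is not the last gap, since the right side can be built first. The remaining ones arise from $(a;s;a+1)$ by plain moves and by left moves that add a single $e$. They form a regular set.

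\smallskip
In the other cases $u\geq a$, and we work in $\ov K$. Put $f=\ov g$ and $b=u+1$. The seeds of $\ov K$ are $(b;f;a)$ and words containing the gaps $(u,f)$. Moreover, $(a;m,f;a)\in\ov K$ for all $m\geq u$.

\smallskip\noindent\emph{Case 3: $f$ has an $a$-short gap, and Case 2 does not apply.}
We show that $K$ is not context-free. Assume that it is. Let $\pi$ be the shortest prefix of $f$ containing an $a$-short gap. Take $z_n=(a;n,f;a)$, let $B_n$ be the path from $e$ to $e$ with gaps $(n,\pi)$, and let $Q_n$ be the shortest loop prefix containing it. If $r=1$ and $u>a$, take instead $z_n=(a;n,f,a;a)$, and let $Q_n$ be the shortest loop prefix containing all its gaps.

Consider the one-sided test word. Its non-empty tiles after the first section are $\ov\pi$, or $(a,\ov\pi)$ in the modified version. They contain no seed. Indeed, $\ov\pi=f$ forces $r=1$ and $f=\ov f$. Then $u>a$, and $f$ is preceded by the gap $a<u$. So every derivation starts from $(b;f;a)$ in the first section.

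The test word has left exponent $a<b$. By Lemma~\ref{head}, the first essential move is therefore a left move, and it creates the large gap in front of $f$. All later essential moves are right moves. Each of them copies a single $e$ or a loop whose first gap is large. Consequently, in the complement of each later word, the first $a$-short gap belongs to the seed or comes after a large gap.

By Lemma~\ref{cut}, one of these complements begins with a non-empty proper suffix of a mark. As its left exponent is at least $a$, this suffix contains the $a$-short gap of the mark. No large gap comes before it, so it belongs to the seed. But in the test word a spacer separates the seed from every large gap to its right, whereas a mark contains no spacer. This is a contradiction.

\smallskip\noindent\emph{Case 4: $f$ has no $a$-short gap.}
Let $R$ be the set of gap words whose gaps and exponents are at least $a$ and which contain $(m,f)$ for some $m\geq u$. It is regular and closed under moves, and $R\subseteq\ov K$ by Lemma~\ref{tame}.2. A word of $\ov K\setminus R$ is derived from $(b;f;a)$ by plain moves and right moves. Unless all moves are plain, it is derived in this way from one of the following finitely many words $(b;h;b)\in\ov K$: the word $(b;f;b)$, and the results of \eqref{gapmove} applied to $(b;f;m)$ with $a\leq m<b$. The criterion is that each of these words satisfies
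\begin{equation}\label{criterion}
 (b;h;b)\text{ is left-tame,}\quad\text{or}\quad h\text{ or }(b,\ov h)\text{ contains }(m,f)\text{ for some }m\geq u.
\end{equation}

Assume \eqref{criterion}. For a left-tame word we use Lemma~\ref{tame}.1. If $h$ contains $(m,f)$, all descendants lie in $R$. If $(b,\ov h)$ does, every right move that copies all of $h$ leads into $R$. The other essential right moves append a gap of at least $b$ and the complement of a proper prefix of $h$, so they produce a regular set. Hence $\ov K$ is regular.

Conversely, let $\ov K$ be context-free. If $u>a$, Lemma~\ref{constant} for $(b;f;m)$ gives $f=m^r$ whenever $a\leq m<u$. So $u=a+1$ and $f=a^r$. Then $h$ is constant or $\ov h$ contains $(u,f)$, and \eqref{criterion} holds.

Let $u=a$ and suppose that \eqref{criterion} fails. Then $f$ occurs in $h$ only as a prefix, and not at all in $\ov h$. Moreover $f\neq a^r$, since otherwise $h$ is constant. The only $b$-short gap in $h$ is $a$, so $f$ does not occur in the sequence $\tau$ of Lemma~\ref{obstruction} either. Hence a seed occurs in the one-sided test word only as a prefix, which contradicts that lemma.
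\end{proof}

\subsection{Proof of Theorem~\ref{main}}

Let $\Hs(w)$ be context-free. Its non-crossing parts are regular by Section~\ref{sec:reduction}. Its classes with an asymmetric return are regular by Proposition~\ref{asym}. Those with a symmetric return are regular by Lemma~\ref{types} and Propositions~\ref{single}, \ref{typeII}, and~\ref{typeIII}. Hence $\Hs(w)$ is regular.

The algorithm lists the $O(|w|^2)$ words which are at most two moves away from $w$ and sorts them into the parts of Section~\ref{sec:reduction}. It applies Theorem~\ref{kks} to the prefix-minimal non-crossing words of $F$. For an asymmetric return it tests the conditions of Proposition~\ref{asym}; here $[01]\in K$ holds only if $[01]$ is a seed. For a symmetric return it tests that all seeds are pure or gap words. It then follows the case distinction of Lemma~\ref{types}, testing $g=0^r$ and $V_0=(a;0^{r+1};0)$ where these were derived, and applies the criteria for the three types. Each test examines polynomially many words of length $O(|w|)$ and takes polynomial time. We have shown that each test is necessary for context-freeness and that together they imply regularity. \qed

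\section{The Iterated Hairpin Completion of Two Words}\label{sec:two}

The proof above depends on the special form of the seeds that come from one word. This dependence cannot be removed.

\begin{theorem}
For every $k\geq1$ there is a word $z$ such that $\Hs(\{z,\ov z\})$ is context-free but not regular.
\end{theorem}
\begin{proof}
Let the involution fix the letters $\mathtt a,\mathtt b,\mathtt c$. Put $\alp=\mathtt a^k$, $c=\mathtt a^k\mathtt b\mathtt a^k$, and $e=\mathtt a^k\mathtt c\mathtt a^k$, so that $b_0=1$. Let
\[
 z=(2;h;2),\qquad h=(1,2,1,1,3,1,1).
\]
The language $L=\Hs(\{z,\ov z\})$ lies in $\cT(2,1,2)$. The blocks of $z$ have sizes $1,2,2$. Call a block \emph{small} if it is not full. We define three sets.

Let $R$ consist of the words of $\cT(2,1,2)$ with a full block to the left of an occurrence of $z$, or to the right of an occurrence of $\ov z$. This set is regular and closed under moves. It is contained in $L$: adding the blocks up to that full block gives a tame word, and Lemma~\ref{tame}.2 applies.

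Let $D$ consist of the words of $\cT(2,1,2)$ obtained from $z$ by adding small blocks on the left, and small blocks or pairs of blocks with gaps $(1,1,2,1)$ on the right. This set is regular.

To define $E$, take the results of right moves from $D$ which begin with $z$ and end with $\ov z$. Extend them within $\cT(2,1,2)$ by any number of small blocks on both sides. The results of right moves from a regular language form a linear language \cite{CMM}, so $E$ is context-free.

If both exponents of a word are $2$ and both outermost blocks have size at least one, then small blocks can be added arbitrarily on both sides, as in the proof of Lemma~\ref{tame}. Hence $D\cup E\subseteq\Hs(z)$. Conversely, follow a derivation from $z$ which avoids $R$. No left move copies a full block. The words stay in $D$ until a right move copies all of the original $h$. The result of this move lies in $E$ and contains $\ov z$. From then on only small blocks can be copied, and the words stay in $E$. Thus $L=R\cup D\cup E\cup\ov D\cup\ov E$ is context-free.

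For $n,n'\geq4$ consider the word
\[
 (2;\ h,\ n,1,1,2,1,\ 4,\ 1,1,n',\ \ov h;\ 2).
\]
It lies in $E$ if $n=n'$. It contains $z$ only as a prefix and $\ov z$ only as a suffix. In a derivation from $z$, the full block before $n'$ is copied from an earlier full block, together with the gap preceding that block. This gap is $2$, $3$, or $n$, so $n'=n$. In a derivation from $\ov z$, the same argument applies to the full block after $n$. Hence the word belongs to $L$ if and only if $n=n'$, and $L$ is not regular.
\end{proof}

\section{Final Remarks and Open Problems}

For the iterated hairpin completion of a word, regularity and context-freeness coincide and are decidable in polynomial time. No restriction on the word, the involution, or the primer length is needed. For a single crossing $c$-word, the regular cases are the pure words and those listed in Propositions~\ref{asym} and~\ref{single}.

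Lemmas~\ref{cut}, \ref{ray}, and~\ref{gapform} hold for arbitrary finite sets of seeds. They may be a starting point for the first of two questions which this paper leaves open.
\begin{enumerate}
\item Is regularity of $\Hs(L)$ decidable for finite, or even for regular, languages $L$?
\item Is it decidable whether two given words have a common descendant \cite{MMY,Kop}?
\end{enumerate}

\end{document}
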